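\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\bB}{\mathbf B}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Sharp extrapolation and factorization of multilinear matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Rubio de Francia extrapolation and Jones factorization for multilinear matrix weights. The extrapolation theorem covers limited range, off-diagonal and weak-type inequalities, and it contains the linear theorem of Bownik and Cruz-Uribe. We find the best possible exponent of the weight constant; it can be strictly larger than in the scalar case. As applications we obtain the sharp matrix-weighted bounds for the multilinear maximal operator, which answers a question of Kakaroumpas and Nieraeth, and for multilinear Calder\'on--Zygmund operators. In particular, the sharp matrix $A_p$ bound for singular integrals can be derived by extrapolation.
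\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the factorization theorem of Jones \cite{Jones} and the extrapolation theorem of Rubio de Francia \cite{RdF} for multilinear matrix weights, and to find the best exponent of the weight constant in the extrapolated inequality. We begin with the linear theory.

A matrix weight is a measurable function on $\R^n$ whose values are symmetric, positive definite matrices almost everywhere. For a cube $Q$, $g\ge0$ and $0<t<\infty$, let
\[ \av{g}_{t,Q}=\Big(\frac1{|Q|}\int_Q g^t\,dx\Big)^{1/t},\qquad \av g_Q=\av g_{1,Q}, \]
and let $\av g_{\infty,Q}$ be the essential supremum of $g$ on $Q$. For $1\le p\le\infty$, a matrix weight $W$ belongs to $\A_p$ if
\[ [W]_{\A_p}=\sup_Q\big\langle\, \av{|W(x)W^{-1}(y)|_{\op}}_{p',Q}\,\big\rangle_{p,Q}<\infty . \]
Here and below the inner average is taken in $y$ and the outer one in $x$. (When $p=1$ the opposite order is customary; by Lemma~\ref{lem:reducing} the two constants are comparable.) Bownik and Cruz-Uribe \cite{BC} showed that for $1<p<\infty$ the weights in $\A_p$ are exactly the products $W_0^{1/p}W_1^{1/p'}$ of commuting weights $W_0\in\A_1$ and $W_1\in\A_\infty$. They also proved the following result.

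\begin{theorem}[Bownik and Cruz-Uribe]\label{thm:BC}
Let $1\le q\le\infty$ and let $K$ be increasing. Suppose that $\|Vf\|_q\le K([V]_{\A_q})\|Vg\|_q$ for all $V\in\A_q$. If $1<p<\infty$, $W\in\A_p$ and $\|Wf\|_p<\infty$, then
\[ \|Wf\|_p\le CK\big(C[W]_{\A_p}^{\max\{p/q,\,p'/q'\}}\big)\|Wg\|_p. \]
\end{theorem}

This has since been extended to directional Banach function spaces by Nieraeth \cite{N24}, and to off-diagonal inequalities and general bases by Cruz-Uribe and \c{S}irin \cite{CS}. Kakaroumpas, Nguyen and Vardakis \cite{KNV} proved a limited range version for weights that have a suitable matrix power in a classical matrix $A_r$ class. Their estimates for operators, however, hold under a two-exponent condition, and they showed that such conditions can differ for matrices when they agree for scalars. Hong and Yin \cite{HY} proved extrapolation for a different kind of matrix-weighted inequality. Whether extrapolation can give weak-type matrix inequalities is posed as an open problem in \cite{CU}.

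One feature of Theorem~\ref{thm:BC} has remained puzzling \cite{BC,CU}. A Calder\'on--Zygmund operator satisfies
\begin{equation}\label{eq:CZ}
\|WTf\|_p\le C[W]_{\A_p}^{p+p'-1}\|Wf\|_p,
\end{equation}
see \cite{NPTV,CIM}. The exponent is sharp: this was proved for $p=2$ by Domelevo, Petermichl, Treil and Volberg \cite{DPTV}, and for all $p$ by Jiao, Quan, Wu and Xie \cite{JQWX} and by Bu, Yang and Yuan \cite{BYY}. But extrapolation from $p=2$ only gives the larger exponent $\frac32\max\{p,p'\}$.

\medskip

We now pass to the multilinear theory. For the scalar classes of \cite{LOPTT}, extrapolation is due to Li, Martell and Ombrosi \cite{LMO} and to Nieraeth \cite{N19}; see also \cite{LMMOV,Sauer}. Multilinear matrix weights were introduced by Kakaroumpas and Nieraeth \cite{KN}, and we know of no earlier extrapolation theorem for them.

Let $\vec W=(W_1,\dots,W_m)$, where $W_j$ is a $d_j\times d_j$ matrix weight, and let $\bW=W_1\otimes\dots\otimes W_m$. It is convenient to index the classes by reciprocal exponents. Given $\vec a=(a_0,\dots,a_m)\in[0,\infty)^{m+1}$, we write $\vec W\in\A(\vec a)$ if
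\begin{equation}\label{eq:class}
[\vec W]_{\vec a}=\sup_Q\Big\langle\prod_{j=1}^m\av{|W_j(x)W_j^{-1}(y)|_{\op}}_{1/a_j,Q}\Big\rangle_{1/a_0,Q}<\infty .
\end{equation}
Thus $\A_p=\A(\frac1p,\frac1{p'})$. If $\frac1p=\sum_j\frac1{p_j}$, then $\vec a=(\frac1p,\frac1{p_1'},\dots,\frac1{p_m'})$ gives the multilinear class $A_{\vec p}$, and $\vec a=(\frac1p-\frac1s,\frac1{r_1}-\frac1{p_1},\dots,\frac1{r_m}-\frac1{p_m})$ gives its limited range version.

Put $|\vec a|=a_0+\dots+a_m$. We call a pair $(\vec a,\vec b)$ \emph{admissible} if $|\vec a|=|\vec b|>0$ and $b_j=0$ whenever $a_j=0$. For such a pair let $\epsilon_j=(b_j/a_j-1)_+$, with $\epsilon_j=0$ if $a_j=0$, and define
\begin{equation}\label{eq:gamma}
\gamma=\gamma(\vec a,\vec b)=1+\epsilon_0+\max_{1\le j\le m}\epsilon_j .
\end{equation}
Our main results are the next three theorems.

\begin{theorem}[Factorization]\label{thm:fact}
Suppose that every $a_i>0$. For $0\le i\le m$, let $\vec b^{\,i}$ have the entry $|\vec a|$ in position $i$ and zeros elsewhere. Then $\vec W\in\A(\vec a)$ if and only if
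\[ W_j=\prod_{i=0}^m (V^i_j)^{a_i/|\vec a|},\qquad 1\le j\le m, \]
for some $\vec V^i\in\A(\vec b^{\,i})$ such that, for each $j$, the matrices $V^0_j(x),\dots,V^m_j(x)$ commute. One can take each $V^i_j$ to be a scalar function times $W_j$, with $[\vec V^i]_{\vec b^{\,i}}\le C[\vec W]_{\vec a}^{|\vec a|/a_i}$.
\end{theorem}

\begin{theorem}[Extrapolation]\label{thm:extra}
Let $(\vec a,\vec b)$ be admissible, and let $p_j,q_j\in(0,\infty]$, $0\le j\le m$, satisfy
\begin{equation}\label{eq:exponents}
\frac1{p_0}-a_0=\frac1{q_0}-b_0,\qquad \frac1{p_j}+a_j=\frac1{q_j}+b_j\quad(1\le j\le m).
\end{equation}
Let $f_j:\R^n\to\R^{d_j}$ and $f:\R^n\to\R^{d_1}\otimes\dots\otimes\R^{d_m}$ be measurable, with no $f_j$ equal to $0$ a.e. Suppose that, for an increasing function $K$ and all $\vec V\in\A(\vec b)$,
\begin{equation}\label{eq:hyp}
\|\bV f\|_{q_0}\le K([\vec V]_{\vec b})\prod_{j=1}^m\|V_jf_j\|_{q_j}.
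\end{equation}
Then for all $\vec W\in\A(\vec a)$,
\begin{equation}\label{eq:concl}
\|\bW f\|_{p_0}\le CK\big(C[\vec W]_{\vec a}^{\gamma}\big)\prod_{j=1}^m\|W_jf_j\|_{p_j},
\end{equation}
where $C$ depends only on the exponents and the dimensions. The same implication holds if the left-hand sides are replaced by $\|\bV f\|_{L^{q_0,\infty}}$ and $\|\bW f\|_{L^{p_0,\infty}}$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
In the setting of Theorem~\ref{thm:extra}, suppose that every $a_j>0$, every $d_j\ge2$, and $a_0\le\frac1{p_0}=\sum_{j=1}^m\frac1{p_j}$. Let $K>0$ be increasing, with $K(t)/t$ nonincreasing. Then for each $A\ge1$ there are functions $f,f_1,\dots,f_m$ that satisfy \eqref{eq:hyp}, and weights with $[\vec W]_{\vec a}\le CA$, such that
\[ \|\bW f\|_{p_0}\ge cK(A^\gamma)\prod_{j=1}^m\|W_jf_j\|_{p_j}, \]
and the right-hand side is positive and finite. The constants $c,C>0$ do not depend on $A$. Taking $K(t)=t$, we see that no exponent smaller than $\gamma$ is possible in \eqref{eq:concl}.
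\end{theorem}

\begin{remark}
When $m=1$ at most one of $\epsilon_0,\epsilon_1$ is positive, so $\gamma=\max\{b_0/a_0,b_1/a_1\}$. Hence Theorems~\ref{thm:fact} and~\ref{thm:extra} contain the factorization theorem of \cite{BC} and Theorem~\ref{thm:BC}, with the same exponents. Already for $m=1$ they also give limited range extrapolation for the two-exponent classes, and extrapolation of multiplier weak-type inequalities. The latter answers the question in \cite{CU}.
\end{remark}

\begin{remark}
For scalar weights the exponent is $1+\max_{0\le j\le m}\epsilon_j$; see \cite{N19}. By Theorem~\ref{thm:sharp}, that theorem is false for $2\times2$ matrices whenever $\epsilon_0$ and some other $\epsilon_j$ are both positive. Theorem~\ref{thm:sharp} covers the diagonal and limited range cases. We do not know whether \eqref{eq:concl} is also optimal for each individual $K$ of superlinear growth, or for all off-diagonal exponents.
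\end{remark}

We give two applications. The multilinear version of the maximal operator of Christ and Goldberg \cite{CG,Gold} is
\[ M_{\vec W}\vec f(x)=\sup_{Q\ni x}\prod_{j=1}^m\av{|W_j(x)W_j^{-1}f_j|}_Q . \]
As in \cite{KN}, an $m$-linear operator acts on vector-valued functions by
\[ T\vec f=\sum_{i_1,\dots,i_m} T(f_{1,i_1},\dots,f_{m,i_m})\,e_{i_1}\otimes\dots\otimes e_{i_m}. \]

\begin{theorem}\label{thm:app}
Let $1<p_j\le\infty$, $\frac1p=\sum_{j=1}^m\frac1{p_j}>0$, $\vec a=(\frac1p,\frac1{p_1'},\dots,\frac1{p_m'})$ and $\beta=\max_jp_j'$. Let $T$ be an $m$-linear Calder\'on--Zygmund operator with a Dini continuous kernel. For $\vec W\in\A(\vec a)$,
\begin{align}
\|M_{\vec W}\vec f\|_p&\le C[\vec W]_{\vec a}^{\beta}\prod_{j=1}^m\|f_j\|_{p_j},\label{eq:max}\\
\|\bW\, T\vec f\|_p&\le C[\vec W]_{\vec a}^{\beta+(p-1)_+}\prod_{j=1}^m\|W_jf_j\|_{p_j},\qquad f_j\in L^\infty_c.\label{eq:mCZ}
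\end{align}
The exponent in \eqref{eq:max} is sharp. If every $d_j\ge2$, the exponent in \eqref{eq:mCZ} is sharp for a multilinear Riesz transform.
\end{theorem}

The previous bounds \cite[Theorems~B and~C]{KN} have $1+\sum_j(p_j'-1)$ in place of $\beta$, and it is left open there whether the bound for the maximal operator can be improved. When $m=1$, \eqref{eq:mCZ} is \eqref{eq:CZ}. We obtain it by extrapolating an endpoint estimate that is linear in the weight constant and involves one extra, scalar weight. So extrapolation does give the sharp matrix bound, once it is bilinear, and the exponent $p+p'-1$ is an instance of \eqref{eq:gamma}.

\medskip

We follow \cite{BC} in looking for new weights that are scalar multiples of the given ones. We do not use convex-set valued functions, however. A single scalar function $H$ produces all the weights we need (for scalar weights, compare \cite{N19,Cao}), and we construct it by iterating two maximal operators whose norms do not depend on the weights. In the scalar case, weight-independent maximal operators underlie Lerner's proof of Buckley's theorem \cite{Lerner}. The natural convex body analogue is unbounded \cite{NPST}, and the key point for us is a substitute, Proposition~\ref{prop:U}. Related results for linear averages are in \cite{CT,PPR}. The weight used in our lower bounds is the triangular Cantor-type weight of Bu, Yang and Yuan \cite{BYY}, with different parameters. What we add is an estimate for the test functions that holds for \emph{every} weight $\vec V$.

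Section~\ref{sec:prelim} collects facts about reducing operators and stopping cubes. The maximal operators are treated in Section~\ref{sec:max} and the iteration algorithm in Section~\ref{sec:rdf}. Theorems~\ref{thm:fact}, \ref{thm:extra}, \ref{thm:sharp} and~\ref{thm:app} are proved in Sections~\ref{sec:fact}--\ref{sec:app}, in that order.

All cubes have sides parallel to the axes. We let $1/0=\infty$, we write $\|f\|_p$ for the $L^p(\R^n)$ quasinorm of the Euclidean length of $f$, and $\{e_i\}$ is the standard basis. The constants in $\lesssim$ and $\approx$ may depend on the exponents and the dimensions (and on $T$ in Section~\ref{sec:app}), but never on weights, functions or cubes. We often use that $|BM|_{\op}=|MB|_{\op}$ for symmetric matrices and that $|B\otimes M|_{\op}=|B|_{\op}|M|_{\op}$.

\section{Reducing operators and stopping cubes}\label{sec:prelim}

\subsection*{Reducing operators}
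The first lemma is standard \cite{Gold,FR}. We include a proof that covers all exponents.

\begin{lemma}\label{lem:reducing}
Let $0<t\le\infty$, and let $U$ be a $d\times d$ matrix weight with $|U|_{\op}\in L^t_{loc}$. For each cube $Q$ there is a positive definite matrix $B_Q$, called a reducing operator, such that for all vectors $v$ and $d\times d$ matrices $M$,
\[ |B_Qv|\approx\av{|Uv|}_{t,Q},\qquad |B_QM|_{\op}\approx\av{|UM|_{\op}}_{t,Q}. \]
The constants depend only on $d$ and $t$.
\end{lemma}

\begin{proof}
The function $\rho(v)=\av{|Uv|}_{t,Q}$ is a continuous quasinorm whose constant depends only on $t$. Choose $v_1,\dots,v_d$ in its unit ball so as to maximize $|\det(v_1,\dots,v_d)|$. Cramer's rule and the quasi-triangle inequality give $\max_i|c_i|\le\rho(\sum c_iv_i)\lesssim\max_i|c_i|$. Let $B_Q$ be the positive factor in the polar decomposition of $(v_1,\dots,v_d)^{-1}$. This gives the first equivalence. The second follows by applying it to the columns of $M$.
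\end{proof}

Until the end of Section~\ref{sec:rdf} we fix $\vec a\ne0$ and $\vec W\in\A(\vec a)$, and let $A=[\vec W]_{\vec a}$. Put $U_0=\bW$, and for $1\le j\le m$ put
\[ U_j=W_j^{-1},\qquad k_j(x,y)=|W_j(x)W_j^{-1}(y)|_{\op}=|U_j(y)W_j(x)|_{\op}. \]
The inner averages in \eqref{eq:class} are finite for a.e.\ $x$, so $|U_j|_{\op}\in L^{1/a_j}_{loc}$ for $j\ge1$. Let $B_{j,Q}$ be the reducing operator of $U_j$ with exponent $1/a_j$, and let $\bB_Q=B_{1,Q}\otimes\dots\otimes B_{m,Q}$. Then
\[ \prod_{j=1}^m\av{k_j(x,\cdot)}_{1/a_j,Q}\approx\prod_{j=1}^m|B_{j,Q}W_j(x)|_{\op}=|\bW(x)\bB_Q|_{\op}. \]
Hence $|U_0|_{\op}\in L^{1/a_0}_{loc}$, and the reducing operator $B_{0,Q}$ of $U_0$ with exponent $1/a_0$ satisfies
\begin{equation}\label{eq:BB}
|B_{0,Q}\bB_Q|_{\op}\lesssim A.
\end{equation}
For $0\le j\le m$ define
\[ \psi_{j,Q}(x)=|U_j(x)B_{j,Q}^{-1}|_{\op},\qquad \alpha_{j,Q}(x)=|B_{j,Q}U_j^{-1}(x)|_{\op}. \]
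Then $\av{\psi_{j,Q}}_{1/a_j,Q}\approx1$ and $\alpha_{j,Q}\psi_{j,Q}\ge1$. Let $J=\{j:a_j>0\}$. For $j\in J$ put $\phi_{j,Q}=\psi_{j,Q}^{1/a_j}$, so that $\av{\phi_{j,Q}}_Q\approx1$.

The next lemma explains the form of the exponent $\gamma$. The functions $\alpha_{1,Q},\dots,\alpha_{m,Q}$ are controlled jointly, but $\alpha_{0,Q}$ is only controlled separately.

\begin{lemma}\label{lem:alpha}
For every cube $Q$ and $1\le j\le m$,
\begin{equation}\label{eq:split}
k_j(x,y)\le\alpha_{j,Q}(x)\psi_{j,Q}(y),\qquad \prod_{i=1}^m\alpha_{i,Q}(x)\lesssim A\,\psi_{0,Q}(x).
\end{equation}
Moreover, there is a set $G_Q\subset Q$ with $|G_Q|\ge\frac12|Q|$ such that, whenever $(\vec a,\vec b)$ is admissible,
\begin{equation}\label{eq:good}
\prod_{j=0}^m\alpha_{j,Q}(z)^{\epsilon_j}\lesssim A^{\gamma-1},\qquad z\in G_Q.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows by inserting $B_{j,Q}B_{j,Q}^{-1}$. By \eqref{eq:BB},
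\begin{align*}
\prod_{j=1}^m\alpha_{j,Q}&=|\bW\bB_Q|_{\op}\le|\bW B_{0,Q}^{-1}|_{\op}|B_{0,Q}\bB_Q|_{\op}\lesssim A\,\psi_{0,Q},\\
\alpha_{0,Q}&\le|B_{0,Q}\bB_Q|_{\op}|\bB_Q^{-1}\bW^{-1}|_{\op}\lesssim A\prod_{j=1}^m\psi_{j,Q}.
\end{align*}
By Chebyshev's inequality there is a set $G_Q\subset Q$ with $|G_Q|\ge\frac12|Q|$ on which $\psi_{j,Q}\lesssim1$ for all $j$. On this set $\alpha_{0,Q}\lesssim A$, $\prod_{j\ge1}\alpha_{j,Q}\lesssim A$, and each $\alpha_{j,Q}\gtrsim1$. The last fact lets us increase $\epsilon_1,\dots,\epsilon_m$ to their maximum, and \eqref{eq:good} follows.
\end{proof}

\subsection*{Dyadic grids and stopping cubes}
We use the $2^n$ dyadic grids
\[ \D^\omega=\{2^k([0,1)^n+z+(-1)^k\omega):k\in\Z,\ z\in\Z^n\},\qquad\omega\in\{\pm\tfrac13\}^n. \]
In one dimension, the endpoints of the two grids at scale $2^k$ are at least $2^k/3$ apart. Hence every cube $R$ lies in a cube $Q$ from one of the grids with $|Q|\le6^n|R|$. Also, in each grid the cubes that contain the origin exhaust $\R^n$.

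Let $\D$ be one of these grids. The following construction is a variant of the stopping time argument in \cite{Gold}. Choose a constant $\Lambda\approx1$ such that $\sum_{j\in J}\av{\phi_{j,F}}_F\le\Lambda/4$ for all cubes $F$. The \emph{children} of $F\in\D$ are the maximal cubes $Q\in\D$, $Q\subsetneq F$, such that
\[ \sum_{j\in J}\av{\phi_{j,F}}_Q>\Lambda\qquad\text{or}\qquad 0\in Q. \]
Let $\F$ consist of the cubes of $\D$ that contain the origin and all their iterated children. A cube that contains the origin is a child of its dyadic parent, so $\F$ is an increasing union of stopping trees. In particular, each member of $\F$ is a child of exactly one member, and each $Q\in\D$ lies in a smallest cube $\pi Q\in\F$. For $F\in\F$, let $E_F$ be the part of $F$ not covered by its children.

\begin{lemma}\label{lem:stop}
The sets $E_F$, $F\in\F$, are pairwise disjoint and $|E_F|\ge\frac14|F|$. If $Q\in\D$ and $F=\pi Q$, then for $0\le j\le m$,
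\[ \av{\psi_{j,F}}_{1/a_j,Q}\lesssim1\qquad\text{and}\qquad\psi_{j,F}\lesssim\psi_{j,Q}. \]
\end{lemma}

\begin{proof}
The children of the first kind cover at most a quarter of $F$, and the one of the second kind covers at most half. If $F=\pi Q$, then $Q$ is not contained in a child of $F$, so $\av{\phi_{j,F}}_Q\le\Lambda$ for $j\in J$. If $j\notin J$, then $\psi_{j,F}\lesssim1$ a.e.\ on $F$. This proves the first inequality. By Lemma~\ref{lem:reducing} it says that $|B_{j,Q}B_{j,F}^{-1}|_{\op}\lesssim1$, which gives the second.
\end{proof}

\section{Two maximal operators}\label{sec:max}

We keep a fixed grid $\D$. Both operators in this section act on nonnegative functions in $L^1$.

\subsection*{A maximal inequality for arbitrary matrix weights}
No Muckenhoupt condition is needed in the following result.

\begin{prop}\label{prop:U}
Let $0<t<\infty$ and $0<\theta<1$. Let $U$ be any $d\times d$ matrix weight with $|U|_{\op}\in L^t_{loc}$, with reducing operators $B_Q$. Put $\phi_Q=|UB_Q^{-1}|_{\op}^t$, $\alpha_Q=|B_QU^{-1}|_{\op}$, and
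\[ \eta_Q(h)=\av{\phi_Q^\theta h^{1-\theta}}_Q^{1/(1-\theta)},\qquad \mathcal Uh(x)=\sup_{x\in Q\in\D}\alpha_Q(x)^{-t}\eta_Q(h). \]
Then $\|\mathcal Uh\|_1\le C(d,t,\theta)\|h\|_1$.
\end{prop}

\begin{proof}
By monotone convergence we may restrict to a finite family of cubes, and all sums below run over this family. There are pairwise disjoint sets $Z_Q\subset Q$ such that $\mathcal Uh=\sum_Q\alpha_Q^{-t}\eta_Q(h)\chi_{Z_Q}$.

For $v\in\R^d$ let $\sigma_v=|Uv|^t$, and write $\sigma_v(E)=\int_E\sigma_v$. By Lemma~\ref{lem:reducing} there is a constant $C_0$ such that
\[ \av{\sigma_v}_Q\le C_0|B_Qv|^t\le C_0\,\alpha_Q(x)^t\sigma_v(x). \]
Define $\delta_Q=(C_0|Q|)^{-1}\int_{Z_Q}\alpha_Q^{-t}$. Then $\delta_Q\sigma_v(Q)\le\sigma_v(Z_Q)$, and so
\begin{equation}\label{eq:carleson}
\sum_{R\subset Q}\delta_R\sigma_v(R)\le\sigma_v(Q).
\end{equation}
The point is that one scalar sequence satisfies this Carleson condition in every direction $v$.

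Let $S_Q=\sum_{R\subset Q}\delta_R\chi_R$. The cubes that contain a point $x$ form a chain, and the numbers $S_R(x)$ are the partial sums of the $\delta_R$ along it. Therefore, for integers $k\ge1$ and for $c>0$,
\begin{equation}\label{eq:chain}
S_Q^k\le k\sum_{R\subset Q}\delta_RS_R^{k-1}\chi_R,\qquad \sum_Q\delta_Qe^{-cS_Q}\chi_Q\le\int_0^\infty e^{-cs}\,ds=\frac1c.
\end{equation}
By the first inequality, \eqref{eq:carleson} and induction, $\int_QS_Q^k\sigma_v\le k!\,\sigma_v(Q)$. Hence $\int_Qe^{S_Q/2}\sigma_v\le2\sigma_v(Q)$. Since $\phi_Q\approx\sum_{i=1}^d\sigma_{v_i}$ with $v_i=B_Q^{-1}e_i$, we get $\av{\phi_Qe^{S_Q/2}}_Q\lesssim1$.

Now let $c=\theta/(2-2\theta)$. By H\"older's inequality,
\[ \eta_Q(h)\le\av{\phi_Qe^{S_Q/2}}_Q^{\theta/(1-\theta)}\av{he^{-cS_Q}}_Q\lesssim\av{he^{-cS_Q}}_Q. \]
So by the second inequality in \eqref{eq:chain},
\[ \|\mathcal Uh\|_1=C_0\sum_Q\delta_Q|Q|\eta_Q(h)\lesssim\int h\sum_Q\delta_Qe^{-cS_Q}\chi_Q\,dx\le\frac1c\|h\|_1.\qedhere \]
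\end{proof}

\subsection*{A maximal operator adapted to the stopping cubes}

\begin{prop}\label{prop:N}
For $j\in J$ define
\[ \mathcal N_jh(x)=\sup_{x\in Q\in\D}\phi_{j,\pi Q}(x)\av h_{1/2,Q}. \]
Then $\|\mathcal N_jh\|_1\lesssim\|h\|_1$.
\end{prop}

\begin{proof}
For $F\in\F$ let $u_F=\sup_{\pi Q=F}\av h_{1/2,Q}\chi_Q$, so that $\mathcal N_jh\le\sum_F\phi_{j,F}u_F$. For $s>0$, the set $\{u_F>s\}$ is a disjoint union of cubes $Q$ with $\pi Q=F$, and $\av{\phi_{j,F}}_Q\lesssim1$ for each of them. Integrating in $s$ gives $\int\phi_{j,F}u_F\lesssim\int u_F$.

Let $g=h^{1/2}$ and $g_F=g\chi_{E_F}+\sum_{F'}\av g_{F'}\chi_{F'}$, where $F'$ runs over the children of $F$. If $\pi Q=F$, then $Q$ contains every child of $F$ that it meets, so $\av{g_F}_Q=\av g_Q$. Hence $u_F\le(M^\D g_F)^2$, where $M^\D$ is the dyadic maximal operator. Using its $L^2$ bound twice, and Lemma~\ref{lem:stop},
\[ \sum_F\int u_F\lesssim\sum_F\|g_F\|_2^2=\sum_F\int_{E_F}h+\sum_{F'\in\F}|F'|\av g_{F'}^2\le\|h\|_1+4\|M^\D g\|_2^2\lesssim\|h\|_1.\qedhere \]
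\end{proof}

\section{The Rubio de Francia iteration algorithm}\label{sec:rdf}

All our upper bounds follow from the next theorem.

\begin{theorem}\label{thm:H}
Let $\vec a\neq0$, $\vec W\in\A(\vec a)$, and $0\le h\in L^1$, $h\ne0$. There is a function $H>0$ with $h\le H$ and $\|H\|_1\le2\|h\|_1$ that has the following property. For every $\vec b$ such that $(\vec a,\vec b)$ is admissible, the weights $V_j=H^{a_j-b_j}W_j$, $1\le j\le m$, satisfy
\[ [\vec V]_{\vec b}\lesssim[\vec W]_{\vec a}^{\gamma(\vec a,\vec b)}. \]
\end{theorem}

\begin{proof}
Let $\theta=\min_{j\in J}a_j/(2|\vec a|)$. For $j\in J$, let $\eta_{j,Q}$ and $\mathcal U_j$ be as in Proposition~\ref{prop:U} with $U=U_j$ and $t=1/a_j$. Let $\mathcal T$ be the sum of the operators $\mathcal U_j+\mathcal N_j$ over all $j\in J$ and all $2^n$ grids. By Propositions~\ref{prop:U} and~\ref{prop:N}, $\|\mathcal Tg\|_1\le C_1\|g\|_1$ for $g\geq0$, with $C_1$ independent of $\vec W$.

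The operator $\mathcal T$ need not be sublinear, but it is monotone and commutes with increasing limits. Define
\[ H_0=h,\qquad H_{i+1}=h+\frac{\mathcal TH_i}{2C_1}. \]
By induction, the sequence is increasing and $\|H_i\|_1\le2\|h\|_1$. Its limit $H$ satisfies $h\le H$, $\|H\|_1\le2\|h\|_1$, and
\begin{equation}\label{eq:A1}
\mathcal TH\le2C_1H.
\end{equation}
Since $\mathcal N_jh>0$ a.e., $H>0$ a.e.

Fix $\vec b$. If $R\subset Q$ and $|Q|\le6^n|R|$, then $\av g_{1/b,R}\le6^{nb}\av g_{1/b,Q}$ for all $b\ge0$. So it suffices to estimate the expression in \eqref{eq:class}, for $\vec V$ and $\vec b$, on a cube $Q$ from one of the grids. Denote it by $[\vec V]_Q$, and let $F=\pi Q$. We have
\[ |V_j(x)V_j^{-1}(y)|_{\op}=H(x)^{a_j-b_j}k_j(x,y)H(y)^{b_j-a_j},\qquad\sum_{j=1}^m(a_j-b_j)=b_0-a_0. \]
Therefore, by \eqref{eq:split} applied to the cube $F$,
\begin{equation}\label{eq:product}
[\vec V]_Q\lesssim A\prod_{j=0}^mX_j,\qquad X_j=\av{\psi_{j,F}H^{b_j-a_j}}_{1/b_j,Q}.
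\end{equation}

Let $h_Q=\av H_{1/2,Q}$. By Chebyshev's inequality, $H>16h_Q$ on at most a quarter of $Q$. So we can choose $z\in G_Q$ with $H(z)\le16h_Q$ at which \eqref{eq:A1} holds. We claim that
\begin{equation}\label{eq:claim}
X_j\lesssim\alpha_{j,Q}(z)^{\epsilon_j}h_Q^{b_j-a_j},\qquad0\le j\le m.
\end{equation}

\subsection*{Case I: $b_j=a_j$}
The claim is the first inequality in Lemma~\ref{lem:stop}.

\subsection*{Case II: $b_j<a_j$}
By \eqref{eq:A1}, $H\gtrsim\mathcal N_jH\ge\phi_{j,F}h_Q$ a.e.\ on $Q$. Since $\psi_{j,F}=\phi_{j,F}^{a_j}$, it follows that $\psi_{j,F}H^{b_j-a_j}\lesssim\phi_{j,F}^{b_j}h_Q^{b_j-a_j}$. By Lemma~\ref{lem:stop},
\[ X_j\lesssim\av{\phi_{j,F}}_Q^{b_j}h_Q^{b_j-a_j}\lesssim h_Q^{b_j-a_j}. \]
This argument includes the case $b_j=0$.

\subsection*{Case III: $b_j>a_j$}
By admissibility, $j\in J$. Let $\vartheta=a_j/b_j\in(\theta,1)$ and $\kappa=(1-\vartheta)/(1-\theta)\in(0,1)$. By Lemma~\ref{lem:stop} we may replace $\psi_{j,F}$ by $\psi_{j,Q}$. Then H\"older's inequality gives
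\[ X_j\lesssim\av{\phi_{j,Q}^\vartheta H^{1-\vartheta}}_Q^{b_j}\le\av{\phi_{j,Q}}_Q^{(1-\kappa)b_j}\av{\phi_{j,Q}^\theta H^{1-\theta}}_Q^{\kappa b_j}\lesssim\eta_{j,Q}(H)^{b_j-a_j}. \]
By \eqref{eq:A1} and the choice of $z$,
\[ \eta_{j,Q}(H)\le\alpha_{j,Q}(z)^{1/a_j}\,\mathcal U_jH(z)\lesssim\alpha_{j,Q}(z)^{1/a_j}h_Q. \]
Since $(b_j-a_j)/a_j=\epsilon_j$, this proves \eqref{eq:claim}.

\medskip
Finally, insert \eqref{eq:claim} into \eqref{eq:product}. The powers of $h_Q$ cancel because $|\vec a|=|\vec b|$, and \eqref{eq:good} gives $[\vec V]_Q\lesssim A^\gamma$.
\end{proof}

\section{Factorization}\label{sec:fact}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Put $\theta_i=a_i/|\vec a|$, so that $\sum_i\theta_i=1$ and $\sum_i\theta_i\vec b^{\,i}=\vec a$. Given $\vec W\in\A(\vec a)$, apply Theorem~\ref{thm:H} to any $h$, and let $V^i_j=H^{a_j-b^i_j}W_j$. Then $\prod_i(V_j^i)^{\theta_i}=W_j$, and the bound for $\vec V^i$ holds because $\gamma(\vec a,\vec b^{\,i})=|\vec a|/a_i$.

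For the converse, let $P_0,P_1$ and $R_0,R_1$ be two commuting pairs of positive definite matrices. The entire function $P_0^{1-\zeta}P_1^\zeta R_0^{1-\zeta}R_1^\zeta$ is bounded in the strip $0\le\operatorname{Re}\zeta\le1$. On the two boundary lines it equals $P_0R_0$ and $P_1R_1$, up to unitary factors on the left and right. By the three lines theorem and induction on the number of factors,
\[ |W_j(x)W_j^{-1}(y)|_{\op}\le\prod_{i=0}^m|V^i_j(x)V^i_j(y)^{-1}|_{\op}^{\theta_i}. \]
H\"older's inequality, first in $y$ and then in $x$, now gives $[\vec W]_{\vec a}\le\prod_i[\vec V^i]_{\vec b^{\,i}}^{\theta_i}$.
\end{proof}

\section{Extrapolation}\label{sec:extra}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
We may assume that the right-hand side of \eqref{eq:concl} is finite and, after rescaling the functions, that $\|W_jf_j\|_{p_j}=1$ for $1\le j\le m$. Suppose that $\lambda>0$ and $h_0\ge0$ satisfy
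\begin{equation}\label{eq:test}
\int h_0\,dx=1,\qquad|\bW f|\ge\lambda h_0^{1/p_0}\quad\text{on }\{h_0>0\}.
\end{equation}
The supremum of such $\lambda$ is $\|\bW f\|_{p_0}$, whether this is finite or not. If we only allow functions of the form $h_0=|E_0|^{-1}\chi_{E_0}$, the supremum is $\|\bW f\|_{L^{p_0,\infty}}$.

Apply Theorem~\ref{thm:H} to
\[ h=h_0+\sum_{j\ge1,\ p_j<\infty}|W_jf_j|^{p_j}. \]
We get $H$ with $\|H\|_1\le c:=2(m+1)$, and weights with $[\vec V]_{\vec b}\le C[\vec W]_{\vec a}^\gamma$. For $j\ge1$ we have $|W_jf_j|\le H^{1/p_j}$, even if $p_j=\infty$. By \eqref{eq:exponents}, $|V_jf_j|\le H^{1/q_j}$, and so $\|V_jf_j\|_{q_j}\le c^{1/q_j}$.

Let $E=\{H\le2ch_0\}$. Then $\int_{\R^n\setminus E}h_0\le\frac12$, so $\int_Eh_0\ge\frac12$. On $E$ we have $H\approx h_0$. Since $\bV=H^{b_0-a_0}\bW=H^{1/q_0-1/p_0}\bW$, \eqref{eq:test} gives
\begin{equation}\label{eq:lower}
|\bV f|\gtrsim\lambda h_0^{1/q_0}\quad\text{on }E.
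\end{equation}
Hence $\lambda\lesssim\|\bV f\|_{q_0}\lesssim K(C[\vec W]_{\vec a}^\gamma)$ by \eqref{eq:hyp}, and \eqref{eq:concl} follows.

If $h_0=|E_0|^{-1}\chi_{E_0}$, then $E\subset E_0$ and $|E|\ge\frac12|E_0|$. So \eqref{eq:lower} gives $\lambda\lesssim\|\bV f\|_{L^{q_0,\infty}}$, which proves the weak-type statement.
\end{proof}

\begin{remark}
In \cite{BC} the hypothesis and the conclusion are only asserted when their left-hand sides are finite. The proof gives that version as well. If $p_0<\infty$ and $\lambda=\|\bW f\|_{p_0}\in(0,\infty)$, take $h_0=(|\bW f|/\lambda)^{p_0}$. Then $|\bV f|\le\lambda H^{1/q_0}$, so $\|\bV f\|_{q_0}<\infty$.
\end{remark}

\section{Sharpness of the exponent}\label{sec:sharp}

In this section every $a_j>0$, every $d_j\ge2$, and $a_0\le\frac1{p_0}=\sum_{j\ge1}\frac1{p_j}$. Define $s$ and $r_j$ by $\frac1s=\frac1{p_0}-a_0$ and $\frac1{r_j}=\frac1{p_j}+a_j$. Let $A\ge1$. For $j=0,1$ let $L_j$ be either $1$ or $\lceil A^{1/a_j}\rceil$, and put
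\[ \tau=AL_0^{-a_0}L_1^{-a_1},\qquad L=4(L_0+L_1). \]

\subsection*{The weights}
We adapt the construction in \cite{BYY}. Fix an integer $N\ge4$ so large that $\mu=2/N$ satisfies $(e\mu)^{a_0+a_1}\le\frac14$. The only interval of generation $0$ is $[0,1]$. Each interval $I$ of generation $l$ contains two closed intervals of generation $l+1$, of length $|I|/N$, centered in the two halves of $I$. They lie at distance at least $|I|/8$ from the endpoints and the midpoint of $I$.

Let $\Omega_l$ be the union of the intervals of generation $l$. The \emph{level} of $t\in[0,1]$ is $\lambda(t)=\sup\{l:t\in\Omega_l\}$, which is finite a.e. Outside $[0,1]$ let $\lambda=0$. Define
\[ w_{0,l}=(\mu e^{1/L_0})^{-a_0l},\qquad w_{1,l}=(\mu e^{1/L_1})^{a_1l},\qquad\varrho=\frac{w_{1,1}}{w_{0,1}}\le\frac14. \]
Thus $w_{0,l}$ increases, $w_{1,l}$ decreases, and $w_{1,l}/w_{0,l}=\varrho^l$. Let $\Phi$ be the nondecreasing function that vanishes on $(-\infty,0)$ and whose derivative consists of a point mass $\tau\varrho^l$ at the midpoint of each interval of generation $l$, for all $l\ge0$. The oscillation of $\Phi$ is at most $2\tau\varrho^l$ on an interval of generation $l$, and at most $2\tau$ on $\R$. Also,
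\begin{equation}\label{eq:jump}
|\Phi(t)-\Phi(t')|\ge\tau\varrho^l\quad\text{if $t,t'$ lie in opposite halves of an interval of generation $l$.}
\end{equation}

We regard $\lambda$ and $\Phi$ as functions of the first coordinate of $x\in\R^n$, and write $w_i(x)=w_{i,\lambda(x)}$. Let $W_j$ be the identity for $j\ge2$, and let $W_1$ be the matrix weight determined by
\[ |W_1(x)v|^2=w_0(x)^2\big(v_2-\Phi(x)v_1\big)^2+w_1(x)^2\sum_{i\ne2}v_i^2. \]

\begin{lemma}\label{lem:char}
$[\vec W]_{\vec a}\lesssim A$.
\end{lemma}

\begin{proof}
We have $|W_1v|=|Yv|$ for a lower triangular matrix $Y$, and computing $Y(x)Y^{-1}(y)$ gives
\begin{equation}\label{eq:kernel}
|W_1(x)W_1^{-1}(y)|_{\op}\le\frac{w_1(x)}{w_1(y)}+\frac{w_0(x)}{w_0(y)}+\frac{w_0(x)|\Phi(x)-\Phi(y)|}{w_1(y)}.
\end{equation}
Let $Q$ be any cube, let $R$ be its projection on the first axis, and let $l=\min_R\lambda$. If $l\ge1$, then $R$ lies in one interval of generation $l$. So in every case the oscillation of $\Phi$ on $R$ is at most $2\tau\varrho^l$, and $|R\cap\Omega_{l+i}|\le\mu^iN^{-l}$ for $i\geq0$. If $R$ meets $\Omega_{l+2}$, then $|R|\ge N^{-l-1}/8$, because $R\not\subset\Omega_{l+1}$. It follows that $|R\cap\Omega_{l+i}|\lesssim\mu^i|R|$ for all $i\ge0$.

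Since $\sum_{i\ge0}e^{-i/L_j}\approx L_j$, summing over the levels gives
\[ \av{w_0}_{1/a_0,Q}\lesssim L_0^{a_0}w_{0,l},\qquad\av{w_1^{-1}}_{1/a_1,Q}\lesssim L_1^{a_1}w_{1,l}^{-1}. \]
Moreover, $w_1\le w_{1,l}$ and $w_0\ge w_{0,l}$ on $Q$. By \eqref{eq:kernel}, $[\vec W]_{\vec a}\lesssim L_1^{a_1}+L_0^{a_0}+\tau L_0^{a_0}L_1^{a_1}\lesssim A$.
\end{proof}

\subsection*{The test functions}
Define
\[ g_{0,l}=\frac{\mu^{-l/p_0}}{w_{0,l}}=\mu^{-l/s}e^{a_0l/L_0},\qquad g_{1,l}=\frac{\mu^{-l/p_1}}{w_{1,l}}=\mu^{-l/r_1}e^{-a_1l/L_1}, \]
and $g_{j,l}=\mu^{-l/p_j}$ for $j\ge2$. Write $g_j(x)=g_{j,\lambda(x)}$. Then
\begin{equation}\label{eq:g}
g_{0,l}=\varrho^l\prod_{j=1}^mg_{j,l}.
\end{equation}
Let $D=\{x\in[0,1]^n:\lambda(x)\le L\}$, and split it into $D_{\rm odd}$ and $D_{\rm even}$ by the parity of $\lambda$. Let $D_0=\{x\in D_{\rm even}:2L_0\le\lambda(x)\le L-2L_1\}$. Put $f_j=g_j\chi_De_1$ for $j\ge2$, and
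\begin{align*}
f_1&=g_1\chi_{D_{\rm odd}}(e_1+\Phi e_2)+\mu^{-\lambda/p_1}w_0^{-1}\chi_{D_{\rm even}}e_2,\\
f&=\chi_{D_0}\,f_1\otimes\dots\otimes f_m=g_0\chi_{D_0}\,e_2\otimes e_1\otimes\dots\otimes e_1.
\end{align*}
Then $|W_jf_j|=\mu^{-\lambda/p_j}\chi_D$ and $|\bW f|=\mu^{-\lambda/p_0}\chi_{D_0}$. The part of $[0,1]^n$ at level $l$ has measure $(1-\mu)\mu^l$, so
\begin{equation}\label{eq:ratio}
\|\bW f\|_{p_0}\approx L^{1/p_0}\approx\prod_{j=1}^m\|W_jf_j\|_{p_j}.
\end{equation}

A \emph{cube of generation $l$} is a product $I\times P$, where $I$ is an interval of generation $l$ and $P$ is one of the cubes of side $N^{-l}$ that tile $[0,1]^{n-1}$. Let $\mathcal Q$ be the family of all cubes of even generation $l\le L-2L_1$. For $Q\in\mathcal Q$ of generation $l$ define
\[ S_0(Q)=Q\cap D_0\cap\{\lambda<l+2L_0\},\qquad S_1(Q)=Q\cap D_{\rm odd}\cap\{\lambda<l+2L_1\}, \]
and $S_j(Q)=Q\cap\{\lambda=l\}$ for $j\ge2$. We write $S_j$ when $Q$ is fixed. Level $l+i$ occupies the fraction $(1-\mu)\mu^i$ of $Q$. Hence
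\begin{equation}\label{eq:averages}
\av{g_0\chi_{S_0}}_{s,Q}\lesssim L_0^{1/s}g_{0,l},\qquad\av{g_1\chi_{S_1}}_{r_1,Q}\approx L_1^{1/r_1}g_{1,l},\qquad\av{g_j\chi_{S_j}}_{r_j,Q}\approx g_{j,l}\quad(j\ge2).
\end{equation}
By symmetry, the middle equivalence remains true if $S_1$ is replaced by its part over either half of $I$.

\begin{lemma}\label{lem:allV}
Let $(\vec a,\vec b)$ be admissible and let the $q_j$ satisfy \eqref{eq:exponents}. Then for every $\vec V\in\A(\vec b)$,
\[ \|\bV f\|_{q_0}\lesssim\min\Big\{1,\frac{[\vec V]_{\vec b}}{\tau L_0^{b_0}L_1^{b_1}}\Big\}\prod_{j=1}^m\|V_jf_j\|_{q_j}. \]
\end{lemma}

\begin{proof}
By \eqref{eq:exponents}, $\frac1{q_0}=\sum_{j\geq1}\frac1{q_j}=b_0+\frac1s$ and $\frac1{r_j}=b_j+\frac1{q_j}$. Let $F_0=|\bV f|$ and $F_j=|V_jf_j|$. Since $F_0\le\prod_{j\ge1}F_j$, the bound with constant $1$ is H\"older's inequality.

For the other bound, fix $Q=I\times P\in\mathcal Q$ of generation $l$, and a point $x\in Q$. Let $\xi_j(x)=\av{|V_j(x)V_j^{-1}|_{\op}}_{1/b_j,Q}$. By H\"older's inequality, for $1\le j\le m$,
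\begin{equation}\label{eq:holder}
\av{|V_j(x)f_j|\chi_{S_j}}_{r_j,Q}\le\xi_j(x)\av{F_j\chi_{S_j}}_{q_j,Q}.
\end{equation}
If $j\ge2$, the left-hand side is comparable to $g_{j,l}|V_j(x)e_1|$.

Now let $j=1$. If $y$ and $y'$ lie over opposite halves of $I$, then by \eqref{eq:jump},
\[ |V_1(x)(e_1+\Phi(y)e_2)|+|V_1(x)(e_1+\Phi(y')e_2)|\ge\tau\varrho^l|V_1(x)e_2|. \]
So there is a half of $I$, depending on $x$, over which $|V_1(x)(e_1+\Phi(y)e_2)|\ge\frac12\tau\varrho^l|V_1(x)e_2|$ for all $y$. By \eqref{eq:averages}, the left-hand side of \eqref{eq:holder} is at least a constant times $\tau\varrho^lL_1^{1/r_1}g_{1,l}|V_1(x)e_2|$.

On $D_0$ we have $F_0=g_0|V_1e_2|\prod_{j\ge2}|V_je_1|$. Multiplying the estimates above and using \eqref{eq:g}, we get for $x\in S_0$,
\[ F_0(x)\lesssim\frac{g_0(x)}{\tau L_1^{1/r_1}g_{0,l}}\prod_{j=1}^m\xi_j(x)\av{F_j\chi_{S_j}}_{q_j,Q}. \]
Take the $L^{q_0}$ average in $x$. By H\"older's inequality, \eqref{eq:averages}, and the bound $\av{\prod_j\xi_j}_{1/b_0,Q}\le[\vec V]_{\vec b}$,
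\[ \|F_0\chi_{S_0(Q)}\|_{q_0}\lesssim\frac{L_0^{1/s}[\vec V]_{\vec b}}{\tau L_1^{1/r_1}}\prod_{j=1}^m\|F_j\chi_{S_j(Q)}\|_{q_j}; \]
the powers of $|Q|$ cancel because $\frac1{q_0}=\sum_{j\ge1}\frac1{q_j}$.

As $Q$ runs over $\mathcal Q$, almost every point of $D_0$ lies in exactly $L_0$ of the sets $S_0(Q)$. Almost every point lies in at most $L_1$ of the sets $S_1(Q)$, and in at most one $S_j(Q)$ for each $j\ge2$. Taking the $\ell^{q_0}$ norm over $\mathcal Q$ and applying H\"older's inequality once more,
\[ L_0^{1/q_0}\|F_0\|_{q_0}\lesssim\frac{L_0^{1/s}L_1^{1/q_1}[\vec V]_{\vec b}}{\tau L_1^{1/r_1}}\prod_{j=1}^m\|F_j\|_{q_j}. \]
This is the desired bound, since $\frac1{q_0}-\frac1s=b_0$ and $\frac1{r_1}-\frac1{q_1}=b_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Relabel so that $\epsilon_1=\max_{j\ge1}\epsilon_j$. For $j=0,1$ take $L_j=\lceil A^{1/a_j}\rceil$ if $b_j>a_j$, and $L_j=1$ otherwise. Then
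\[ \tau L_0^{b_0}L_1^{b_1}=AL_0^{b_0-a_0}L_1^{b_1-a_1}\approx A^\gamma. \]
Our assumptions on $K$ imply that $K(A^\gamma)\min\{1,t/A^\gamma\}\le K(t)$ for all $t>0$. So by Lemma~\ref{lem:allV}, the functions $cK(A^\gamma)f,f_1,\dots,f_m$ satisfy \eqref{eq:hyp} for a small constant $c$. Lemma~\ref{lem:char} and \eqref{eq:ratio} complete the proof.
\end{proof}

\section{Applications}\label{sec:app}

We prove Theorem~\ref{thm:app} in three parts.

\subsection*{The maximal operator}
Normalize so that $\|f_j\|_{p_j}=1$. Apply Theorem~\ref{thm:H} with $h=\sum_{p_j<\infty}|f_j|^{p_j}$ and $\vec b=(0,1,\dots,1)$. Here $|\vec a|=|\vec b|=m$, $\gamma=\beta$, and $V_j=H^{-1/p_j}W_j$. Since $|f_j|\le H^{1/p_j}$, for every cube $Q$ and a.e.\ $x\in Q$,
\[ \prod_{j=1}^m\av{|W_j(x)W_j^{-1}f_j|}_Q\le H(x)^{1/p}\prod_{j=1}^m\av{|V_j(x)V_j^{-1}|_{\op}}_Q\lesssim[\vec W]_{\vec a}^\beta H(x)^{1/p}. \]
The supremum defining $M_{\vec W}$ may be restricted to the countably many cubes with rational vertices. Since $\|H\|_1\le2m$, this proves \eqref{eq:max}. The exponent $\beta$ is already sharp for scalar weights \cite{LMS,N19}.

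\subsection*{Calder\'on--Zygmund operators: the upper bound}
We use the following consequence of the convex body domination in \cite[Theorem~C]{KN}; the case $m=1$ goes back to \cite{NPTV}. Let the functions $f_j\in L^\infty_c$ be supported in a cube $Q_0$. There is a family $\mathcal S$ of cubes, with pairwise disjoint subsets $E_Q\subset Q$ of measure $|E_Q|\ge|Q|/(2\cdot3^n)$, such that for a.e.\ $x\in Q_0$ and all matrices $M_1,\dots,M_m$,
\begin{equation}\label{eq:sparse}
|(M_1\otimes\dots\otimes M_m)T\vec f(x)|\le C_T\sum_{Q\in\mathcal S}\chi_Q(x)\prod_{j=1}^m\av{|M_jf_j|}_Q.
\end{equation}

Let $\nu=\min\{1,p\}$. We will extrapolate with $m+1$ weights, the last of them scalar. Let $\vec b=(\frac1\nu,1,\dots,1,0)$, and let $(\vec V,v)\in\A(\vec b)$ have constant $B$. This means that for every cube $Q$,
\[ \Big\langle v(x)\prod_{j=1}^m\av{|V_j(x)V_j^{-1}(y)|_{\op}}_Q\Big\rangle_{\nu,Q}\le B\essinf_Qv. \]
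Apply \eqref{eq:sparse} with $M_j=V_j(x)$. Since $\nu\le1$,
\[ \int_{Q_0}\big(v|\bV T\vec f|\big)^\nu dx\lesssim B^\nu\prod_{j=1}^m\|V_jf_j\|_\infty^\nu\sum_{Q\in\mathcal S}|Q|\essinf_Qv^\nu. \]
The last sum is at most $2\cdot3^n\int v^\nu$. Letting $Q_0$ increase to $\R^n$, we obtain
\[ \|v\bV T\vec f\|_\nu\lesssim B\,\|v\|_\nu\prod_{j=1}^m\|V_jf_j\|_\infty. \]
This is \eqref{eq:hyp} for the functions $T\vec f,f_1,\dots,f_m$ and $f_{m+1}=1$, with $K$ linear, $q_0=q_{m+1}=\nu$, and $q_1=\dots=q_m=\infty$.

Now apply Theorem~\ref{thm:extra} with the target vector $(\frac1p,\frac1{p_1'},\dots,\frac1{p_m'},\frac1\nu)$, the exponents $p_0=p$ and $p_{m+1}=\infty$, and the weights $(\vec W,1)$. The entries of this vector and of $\vec b$ both add up to $m+\frac1\nu$, and \eqref{eq:exponents} holds. The constant of $(\vec W,1)$ is $[\vec W]_{\vec a}$, and
\[ \gamma=1+\Big(\frac p\nu-1\Big)+\max_j(p_j'-1)=\beta+(p-1)_+. \]
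This proves \eqref{eq:mCZ}.

\subsection*{Calder\'on--Zygmund operators: the lower bound}
Relabel so that $p_1'=\beta$. Let $T$ be the multilinear Riesz transform \cite{GT} with kernel
\[ \frac{x^{(1)}-y_1^{(1)}}{\big(\sum_{j=1}^m|x-y_j|^2\big)^{(mn+1)/2}}, \]
where $x^{(1)}$ is the first coordinate of $x$. We use the construction in Section~\ref{sec:sharp} with $p_0=p$, so that $r_j=1$ and $s=\infty$. Take $L_1=\lceil A^{p_1'}\rceil$. Take $L_0=\lceil A^p\rceil$ if $p>1$, and $L_0=1$ otherwise. Let $\vec f=(f_1\chi_{D_{\rm odd}},f_2,\dots,f_m)$.

Almost every $x\in D_0$ lies outside the support of the first function, so $T\vec f(x)$ is given by the kernel. The function $\Phi$ is nondecreasing, so $(x^{(1)}-y_1^{(1)})(\Phi(x)-\Phi(y_1))\ge0$. As in \cite{BYY}, this leaves an integral without cancellation:
\[ |\bW(x)T\vec f(x)|\ge w_0(x)\int_{D_{\rm odd}\times D^{m-1}}\frac{|x^{(1)}-y_1^{(1)}|\,|\Phi(x)-\Phi(y_1)|}{\big(\sum_j|x-y_j|^2\big)^{(mn+1)/2}}\prod_{j=1}^mg_j(y_j)\,d\vec y. \]

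There are $L_0$ even integers $l$ with $\lambda(x)-2L_0\le l<\lambda(x)$. For each of them let $Q=I\times P\in\mathcal Q$ be the cube of generation $l$ that contains $x$. Consider the region where $y_j\in S_j(Q)$ for all $j\ge1$ and $y_1^{(1)}$ lies in the half of $I$ opposite to $x^{(1)}$. These regions are disjoint for different $l$. On the region belonging to $l$, the absolute value of the kernel is $\gtrsim|Q|^{-m}$. So by \eqref{eq:jump}, \eqref{eq:averages} and \eqref{eq:g}, that region contributes at least a constant times
\[ \tau\varrho^lL_1\prod_{j=1}^mg_{j,l}=\tau L_1g_{0,l}\approx\tau L_1g_0(x). \]
Therefore $|\bW T\vec f|\gtrsim\tau L_0L_1|\bW f|$ a.e. Since
\[ \tau L_0L_1=AL_0^{1-1/p}L_1^{1/p_1}\approx A^{\beta+(p-1)_+}, \]
Lemma~\ref{lem:char} and \eqref{eq:ratio} show that the exponent in \eqref{eq:mCZ} cannot be lowered. This completes the proof of Theorem~\ref{thm:app}. \qed

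\end{document}
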